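# The Sharp Gap of the Virtual-User Scheme for Device-to-Device Private Caching under Uncoded Cache Placement

Claude

*Autonomous unpublished manuscript*

**Abstract.** In device-to-device (D2D) private caching, $K$ users jointly store $N$ files and serve one another's demands without revealing them. Wan, Sun, Ji, Tuninetti and Caire proved that, under uncoded cache placement and user collusion, their virtual-user scheme is optimal to within a factor of 18. This paper lowers the factor to 2 and shows that 2 is best possible. When the queries determine the composition of the transmitted signals, the collusion hypothesis can be dropped. The worst-case gap $\Gamma_K$ over all library and cache sizes then lies between $\frac{2K-2}{2K-3}$ and $\frac{K+1}{K-1}$, and $\Gamma_K=1+\frac{1+o(1)}{2K}$. The exact tradeoff is found for two users, for two files, and at both ends of the memory range.

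## I. Introduction

Coded caching [2] uses the memory of the users to make one transmission useful to several of them. To decode such a transmission, a user must know how it was formed, and this can reveal what the others requested. In a D2D network the users also form the transmissions, so each must serve demands that it is not allowed to learn.

### A. Brief review of related work

*Shared-link networks.* Without privacy, the optimal load under uncoded placement is known exactly [3], [4]. Demand privacy was studied in [5]–[7], using virtual users and privacy keys. Exact results for small and large caches appear in [8], [9]. All of these works assume a server that learns the demands.

*D2D networks without privacy.* The model is due to [10]. The optimal load under uncoded placement and one-shot delivery was found in [11].

*D2D networks with privacy.* The closest work is [1], which introduced the model studied here. Its main theorem [1, Theorem 7 and Corollary 3] states that a virtual-user scheme, Scheme A, is within a factor of 18 of optimal under uncoded placement and user collusion. For two users, [1] gives a better scheme, Scheme B, and proves it optimal within a factor of 3. We know of no published improvement of these factors.

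### B. Contributions

a) **The optimal constant** (Theorem 1). Under the hypotheses of [1], Scheme A is within a factor of 2 of optimal. No smaller constant holds.

b) **The dependence on the number of users** (Theorem 2). Under the convention of [1] that the queries describe the signals, and without assuming collusion, the worst-case gap is $1+\frac{1+o(1)}{2K}$.

c) **Exact tradeoffs** (Theorems 3 and 4). These include the optimality of Scheme B for all parameters when $K=2$.

Several ingredients come from earlier work. The observation that one signal must serve a family of hypothetical caches is from [1]. Counting bits along a decoding order is the acyclic index coding argument [13], used for caching in [3], [4]. Han-type inequalities were applied to D2D caching in [12]. The main new step is to use the hypothetical caches of all users in one chain of inequalities, and then to exploit their independence across users.

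### C. Paper organization and notation

Section II gives the model and Section III the results. Sections IV and V contain the achievability and converse arguments. The gap computations are in the appendices.

We write $[n]=\{1,\dots,n\}$ and $[a:b]=\{a,\dots,b\}$. The subscript $-k$ refers to all users other than $k$.

## II. System Model

Let $K,N\ge2$. The library $F=(F_1,\dots,F_N)$ consists of independent uniform files of $B$ bits. We call the $NB$ bit locations *positions*, and $\mathcal F_n$ denotes the set of positions of file $n$.

*Placement phase.* User $k$ holds private randomness $P_k$, and $P_1,\dots,P_K,F$ are independent. The placement is uncoded: $P_k$ determines a set of positions, and the cache $Z_k$ holds the bits at those positions.

*Delivery phase.* The demand vector $\mathbf d\in[N]^K$ has full support and is independent of the library and of the $P_k$.

1. User $k$ broadcasts a query $\ell_k$, which is a function of $(P_k,Z_k,d_k)$.
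2. Having heard $\ell=(\ell_1,\dots,\ell_K)$, user $k$ broadcasts a signal $X_k$, which is a function of $(P_k,Z_k,\ell)$.

User $k$ must recover $F_{d_k}$ without error from $(P_k,Z_k,d_k,\ell,X)$, where $X=(X_1,\dots,X_K)$. The alphabets of $P_k$ and $\ell_k$ do not grow with $B$.

*Privacy.* A scheme is private against a coalition $\mathcal S$ if the law of $(P_{\mathcal S},Z_{\mathcal S},\ell,X)$ given $\mathbf d$ depends only on $\mathbf d_{\mathcal S}$. This is the mutual information constraint of [1]. Changing one demand at a time shows that privacy against single users already makes the law of $X$ independent of $\mathbf d$.

A pair $(M,R)$ with $N/K\le M\le N$ is achievable if
$$\limsup_{B\to\infty} H(Z_k)/B\le M\ \text{ for all }k,\qquad \limsup_{B\to\infty}\sum_kH(X_k)/B\le R .$$
As in [1], $R^\star_{\rm u,c}$ is the optimal load with privacy against all coalitions.

*Public composition.* In [1] the queries also act as metadata that describe each coded message. The formal constraints above do not force this, so we state it separately. A scheme has *public composition* if $\ell_k$ is a function of $(P_k,d_k)$ and $X$ is a function of $(\ell,F)$. All schemes used below have this property. Let $R^\star_{\rm u,p}$ be the optimal load of such schemes when privacy is required only against single users.

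**Lemma 1.** A scheme with public composition is private against single users if and only if, for every $k$, the law of $\ell_k$ does not depend on $d_k$. It is then private against all coalitions. Hence $R^\star_{\rm u,c}\le R^\star_{\rm u,p}$.

*Proof.* The condition is necessary because the other users hear $\ell_k$. If it holds, then given $\mathbf d$ the variables $(P_{\mathcal S},\ell_{\mathcal S})$, $\ell_{\mathcal S^c}$ and $F$ are independent, and their joint law depends only on $\mathbf d_{\mathcal S}$. The observation of the coalition is a function of them. ∎

Throughout the paper we put
$$L=K-1,\qquad U=LN,\qquad x=\frac{K(N-M)}{LN}.$$
Thus $x$ decreases from 1 to 0 as $M$ increases from $N/K$ to $N$.

Let $x_k(b)$ be the probability that user $k$ does not cache position $b$, and let $x(b)=\frac1L\sum_{k=1}^Kx_k(b)$.

**Lemma 2.** Every position $b$ has an *owner*, that is, a user $k$ with $x_k(b)=0$. The average of $x(b)$ over all positions is at least $x-o(1)$ as $B\to\infty$.

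*Proof.* A bit that nobody caches cannot be decoded. By independence of the $P_k$, this gives $\prod_kx_k(b)=0$. The second claim follows by summing $H(Z_k)\ge H(Z_k|P_k)=\sum_b(1-x_k(b))$ over $k$. ∎

We fix one owner for each $b$ and write $\mathcal K_b$ for the other $L$ users.

## III. Main Results

We use two achievability results of [1].

*Scheme A* [1, Theorem 1]. For $Y\in[0:U]$, the load at $x=Y/U$ is
$$r(Y)=\sum_{i=1}^N\binom Yi\Big/\binom Ui. \tag{1}$$
This is the formula of [1] with $t=U-Y+1$, rewritten by the hockey-stick identity. The function $r$ is convex and increasing. Its linear interpolation, as a function of $x$, is denoted by $R_A(x)$.

*Scheme B* [1, Theorem 3]. For $K=2$, the load $R_B(x)$ is achievable, where $R_B$ linearly interpolates $(0,0)$ and the points
$$\Big(\theta_t,\ \frac{N\theta_t}{t+1}\Big),\qquad \theta_t=\frac{N-1}{N-1+t},\quad t\in[0:N-1]. \tag{2}$$
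We use the function $R_B(x)$ for every $K$.

**Theorem 1 (Optimal constant).** For all $K,N,M$,
$$R_B(x)\le R^\star_{\rm u,c}\le R_A(x)\le 2R_B(x).$$
In particular, Scheme A is optimal to within a factor of 2 under uncoded placement and user collusion. No smaller factor holds for all parameters.

Theorem 1 does not assume public composition. For the next result, define
$$\Gamma_K=\sup_{N\ge2}\ \sup_{N/K\le M<N}\ \frac{R_A(x)}{R^\star_{\rm u,p}}.$$

**Theorem 2 (Gap for $K$ users).** For every $K\ge2$,
$$\frac{2K-2}{2K-3}\le\Gamma_K\le\min\Big\{2,\ \frac{K+1}{K-1}\Big\}.$$
Moreover, $\Gamma_K=1+\dfrac{1+o(1)}{2K}$ as $K\to\infty$.

**Theorem 3 (Exact tradeoffs).**

1. If $K=2$, then $R^\star_{\rm u,c}=R^\star_{\rm u,p}=R_B(x)$ for all $N$ and $M$.
2. If $M\le\frac{N+1}K$, then $R^\star_{\rm u,c}=R^\star_{\rm u,p}=N-\frac{(N+1)(KM-N)}{2(K-1)}$.
3. If $M\ge N\big(1-\frac1{2K}\big)$, then $R^\star_{\rm u,c}=R^\star_{\rm u,p}=\frac K{K-1}\big(1-\frac MN\big)$.
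4. If $N=2$, then $R^\star_{\rm u,p}=R_A(x)$ for all $K$ and $M$.

**Theorem 4 (Large libraries).** Fix $K$ and the excess memory $\Delta=KM-N$. As $N\to\infty$, both $R^\star_{\rm u,p}/N$ and $R_A(x)/N$ converge to $g(\Delta)$. Here $g$ linearly interpolates the values
$$g(j)=\int_0^1\Big(1-\frac uL\Big)^jdu=\frac L{j+1}\Big(1-\Big(1-\frac1L\Big)^{j+1}\Big),\qquad j=0,1,2,\dots$$

## IV. Achievable Schemes

### A. Two estimates for Scheme A

Define
$$G(x)=\sum_{i=1}^Nx^i,\qquad \sigma(x)=\frac{1-x}U\sum_{i=2}^{N-1}\binom{i+1}2x^i .$$

**Lemma 3.** We have $R_A\le G$ and $R_A\le G-\sigma+O(G/L^2)$, with an absolute implied constant.

*Proof.* Assume $x>0$, and put $\mu=1-x$ and $y=Ux$. Then $R_A(x)=\mathbb E\,r(Y)$, where $Y\in\{\lfloor y\rfloor,\lceil y\rceil\}$ has mean $y$. The variable $Y$ is a sum of $\lceil y\rceil$ independent Bernoulli variables, at most one of which is not constant. For $i\le\lceil y\rceil$, Maclaurin's inequality gives
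$$\frac{\mathbb E\binom Yi}{\binom Ui}\le x^i\prod_{s=0}^{i-1}\frac{1-s/\lceil y\rceil}{1-s/U}\le x^ie^{-\kappa\binom i2},\qquad \kappa=\frac1{\lceil y\rceil}-\frac1U\ge0 .$$
For larger $i$ the left side is zero. This proves $R_A\le G$.

For $i\ge3$, use $\mu/y-1/y^2\le\kappa\le\mu/y$, the bound $e^{-a}\le1-a+a^2/2$, and $i\le N$. They give
$$x^ie^{-\kappa\binom i2}\le x^i-\frac\mu U\binom i2x^{i-1}+\frac{x^{i-2}(1+\mu^2i^2)}{L^2}.$$
The middle terms sum to $-\sigma(x)$. The last terms sum to $O(G/L^2)$, because $(\mu s)^2x^{s/2}=O(1)$ for $s\ge0$ and $\sum_{s=0}^{N-1}x^{s/2}\le2\sum_{s=0}^{N-1}x^s$. ∎

### B. Scheme D: a scheme for large caches

This scheme achieves the load $R=x$ at $x=\frac1{2L}$, that is, at $M=N(1-\frac1{2K})$. The same memory point was found for the shared link in [5]. The masking of the queries is the usual one from two-server private information retrieval; see [14] for its use in caching.

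*Placement phase.* Split each file $F_i$ into $2KL$ equal subfiles $F_{i,k,j,v}$, indexed by users $k\ne j$ and $v\in\{0,1\}$. User $k$ draws $P_k=(p_{k,1},\dots,p_{k,N})$ uniformly from $\{0,1\}^N$. It caches the subfiles $F_{i,k,j,p_{k,i}}$ and all subfiles whose second index is not $k$. It therefore misses a fraction $\frac1{2K}$ of every file.

*Delivery phase.* The query $\ell_k$ is $P_k$ with its $d_k$-th bit flipped. User $j$ sends
$$X_j=\bigoplus_{k\ne j}\bigoplus_{i=1}^NF_{i,k,j,\ell_{k,i}} .$$

*Decodability.* User $k\ne j$ caches every term of $X_j$ except $F_{d_k,k,j,1-p_{k,d_k}}$. As $j$ varies, these are exactly its missing subfiles.

*Privacy and load.* Each query is uniform for every demand, so Lemma 1 applies. The load is $K/(2KL)=\frac1{2L}$. Memory sharing with $(M,R)=(N,0)$ achieves $R=x$ for all $x\le\frac1{2L}$.

## V. Converse Bounds

### A. One user against the remaining users

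**Proposition 1.** $R^\star_{\rm u,c}\ge R_B(x)$.

*Proof.* Fix a user $k$ and the demands of the other users. In this proof $O(1)$ denotes a quantity bounded independently of $B$.

*Step 1: hypothetical caches.* By privacy against the coalition $[K]\setminus\{k\}$, the law of $V=(P_{-k},Z_{-k},\ell)$ does not depend on $d_k$. The signals $X_{-k}$ are functions of $V$. Draw $V$. Then, for each $n\in[N]$, draw $P_{k,n}$ from the conditional law of $P_k$ given $V$ in the system with $d_k=n$. Put $\Omega=(P_{-k},\ell,P_{k,1},\dots,P_{k,N})$, so that $H(\Omega)=O(1)$.

Let $\mathcal C$ be the set of positions cached by the coalition, and $\mathcal Z_n$ the set cached under $P_{k,n}$. For $\mathcal A\subseteq\mathcal C$, write $Z[\mathcal A]$ for the bits of $Z_{-k}$ at those positions. By Lemma 2, $\mathcal F_n\setminus\mathcal Z_n\subseteq\mathcal C$. We claim that
$$H\big(Z[\mathcal F_n\setminus\mathcal Z_n]\ \big|\ X_{-k},Z[\mathcal Z_n\cap\mathcal C],\Omega\big)=O(1). \tag{3}$$

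Consider the actual system with $d_k=n$, and replace $\Omega$ in (3) by $(P,\ell)$, where $P=(P_1,\dots,P_K)$. Let $E$ be the bits cached by user $k$ alone. Adding $E$ to the conditioning makes the entropy zero, by decodability. All the other variables are functions of $(Z_{-k},P,\ell)$. The entropy is therefore at most
$$I(Z_{-k};E|P,\ell)\le I(Z_{-k};E|P)+H(\ell)=H(\ell).$$
This bound involves only the law of $(V,P_k)$, which is that of $(V,P_{k,n})$. Conditioning further on $\Omega$ proves (3).

*Step 2: an acyclic count.* Fix an order $n_1,\dots,n_N$ of the files and put
$$\mathcal A_i=\mathcal F_{n_i}\setminus\bigcup_{j\le i}\mathcal Z_{n_j},\qquad \mathcal A=\bigcup_i\mathcal A_i .$$
The set $\mathcal Z_{n_i}$ is disjoint from $\mathcal A_j$ for all $j\ge i$. Applying (3) for $i=1,\dots,N$ in turn gives
$$H(Z[\mathcal A]\mid X_{-k},Z[\mathcal C\setminus\mathcal A],\Omega)=O(1).$$
Without $X_{-k}$ this entropy is at least $\mathbb E|\mathcal A|-O(1)$, because $H(Z_{-k}|\Omega)\ge\mathbb E|\mathcal C|-H(\Omega)$. Hence
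$$H(X_{-k})\ge\mathbb E|\mathcal A|-O(1).$$

*Step 3: averaging.* Choose the order uniformly at random. For $b\in\mathcal F_n$, let $\xi$ be the indicator of $b\notin\mathcal Z_n$, and let $T$ be the number of $d\ne n$ with $b\in\mathcal Z_d$. Then
$$\Pr(b\in\mathcal A)=\mathbb E\frac{\xi}{1+T},\qquad \mathbb E\xi=x_k(b),\qquad \mathbb ET=(N-1)(1-x_k(b)).$$
We have $T\le N-1$. Also, $(T-t)(T-t-1)\ge0$ for every integer $t\ge0$, which is equivalent to
$$\frac1{1+T}\ge\frac{2t+2-T}{(t+1)(t+2)}.$$
Using $\xi T\le T$, we obtain $N\Pr(b\in\mathcal A)\ge\lambda(x_k(b))$ for each of the increasing affine functions
$$\lambda(z)=z\qquad\text{and}\qquad\lambda_t(z)=N\,\frac{(2t+2)z-(N-1)(1-z)}{(t+1)(t+2)},\quad t\in[0:N-2].$$

Now sum over $k$. For each $b$, discard the nonnegative term of its owner. Since $\sum_kH(X_{-k})\le L\sum_jH(X_j)$, Lemma 2 gives $R\ge\lambda(x)$ for each of these functions.

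The line $\lambda_t$ passes through the points (2) with indices $t$ and $t+1$. The line $\lambda(z)=z$ passes through the last point $(\frac12,\frac12)$ and the origin. These lines contain all segments of $R_B$. ∎

For $K=2$, the points (2) also appear in the single-database case of the cache-aided retrieval scheme of [15].

### B. All users at once

From now on the scheme has public composition.

For each user $k$, draw $\ell_k$ from its law, which by Lemma 1 does not depend on the demand. For each $n$, draw $P_{k,n}$ from the law of $P_k$ given $\ell_k$ when $d_k=n$. Do this independently for different users and independently of $F$.

Let $\Omega$ collect $\ell$ and all $P_{k,n}$. Let $Z_{k,n}$ be the cache defined by $P_{k,n}$, and let $X$ be the signal determined by $(\ell,F)$. For every $\mathbf d$, the variables $(F,\ell,(P_{k,d_k})_k)$ have the law of the actual system. Consequently, for all $k$ and $n$:

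- $X_k$ is a function of $(Z_{k,n},\Omega)$;
- $F_n$ is a function of $(Z_{k,n},X,\Omega)$.

All entropies below are conditioned on $\Omega$.

**Lemma 4.** Let $W$ be a random variable and $\mathcal T$ a nonempty set of users. Suppose that $X_k$ is a function of $(W,\Omega)$ for every $k\notin\mathcal T$. Then, for every $n$,
$$(|\mathcal T|-1)\,H(X|W)\ge\sum_{k\in\mathcal T}\big[H(F_n|W,Z_{k,n})+H(X|W,Z_{k,n},F_n)\big].$$

*Proof.* The bracket equals $H(X|W,Z_{k,n})$, which is at most $H(X|W)-H(X_k|W)$. Moreover, $\sum_{k\in\mathcal T}H(X_k|W)\ge H(X|W)$. ∎

Fix a position $b\in\mathcal F_n$. Let $\xi_{k,d}$ be the indicator that $b$ is not cached under $P_{k,d}$, and put
$$\xi_d=\frac1L\sum_{k\in\mathcal K_b}\xi_{k,d}\in[0,1].$$
The owner's indicators are zero, so this sum may also be taken over all $K$ users. We call $(\xi_{k,d})_{d\in[N]}$ the *row* of user $k$. Different rows are independent, and every entry of row $k$ has mean $x_k(b)$.

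Let $p_i$ be the average of $\mathbb E[\xi_n\prod_{d\in\mathcal D}\xi_d]$ over the $i$-element subsets $\mathcal D\subseteq[N]\setminus\{n\}$. Define
$$\rho(b)=\sum_{i=0}^{N-1}p_i=N\int_0^1\mathbb E\Big[\xi_n\prod_{d\ne n}(1-u+u\xi_d)\Big]du. \tag{4}$$
The second form follows by expanding the product and evaluating beta integrals.

**Proposition 2.** $\displaystyle\frac1B\sum_kH(X_k)\ge\frac1{NB}\sum_b\rho(b)$.

*Proof.* Fix an order $n_1,\dots,n_N$ and apply Lemma 4 repeatedly with $\mathcal T=[K]$. This gives
$$H(X)\ge\sum_{i=1}^NL^{-i}\sum_{k_1,\dots,k_i\in[K]}H\big(F_{n_i}\,\big|\,F_{n_1},\dots,F_{n_{i-1}},Z_{k_1,n_1},\dots,Z_{k_i,n_i}\big).$$
Each entropy on the right is the expected number of positions of $\mathcal F_{n_i}$ that are missed by all the listed caches. The right side therefore equals
$$\sum_{i=1}^N\sum_{b\in\mathcal F_{n_i}}\mathbb E\prod_{j\le i}\xi_{n_j}.$$
Average over all orders. ∎

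By Lemma 2 and Jensen's inequality, we obtain the following principle. If $\rho(b)\ge f(x(b))$ for all $b$, where $f$ is continuous, convex and nondecreasing, then $R^\star_{\rm u,p}\ge f(x)$.

Appendices B and C prove the two estimates needed for Theorem 2.

**Lemma 5.** $\rho(b)\ge\frac L{L+2}\,G(x(b))$.

**Lemma 6.** As $L\to\infty$, uniformly in $N$, $b$ and the scheme,
$$R_A(x(b))\le\Big(1+\frac{1+o(1)}{2L}\Big)\rho(b).$$

## VI. Conclusions

Under uncoded placement and user collusion, the best absolute constant in the order optimality of Scheme A is 2. With public composition, collusion need not be assumed, and the worst-case relative excess of Scheme A is asymptotically $1/(2K)$.

We have not determined $\Gamma_K$ exactly for $K\ge3$, and we conjecture that it equals $\frac{2K-2}{2K-3}$. The exact tradeoff for $K,N\ge3$ at intermediate cache sizes also remains open. Coded placement is not treated here; it can beat uncoded placement by an unbounded factor [1].

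## Appendix A. Proofs of Theorems 1, 2 and 3

*Theorem 3, parts 1–3.* The lower bounds follow from the proof of Proposition 1, using all of its lines, the line $\lambda_0$, and the line $\lambda(z)=z$, respectively. Scheme B matches the first bound and Scheme D matches the third. For the second, (1) gives $r(U)=N$ and $r(U-1)=N-\frac{N(N+1)}{2U}$. Both points lie on $\lambda_0(x)=N-\frac{N(N+1)}2(1-x)$.

*Theorem 3, part 4.* Let $N=2$, so $U=2L$. Put $W_k=(Z_{k,1},F_1)$. Lemma 4 with $\mathcal T=[K]$ gives
$$L\,H(X)\ge\sum_k\big[H(F_1|Z_{k,1})+H(X|W_k)\big].$$
Decodability gives $H(X|W_k)\ge H(F_2|W_k,Z_{k,2})$. Adding twice Lemma 4 with $\mathcal T=[K]\setminus\{k\}$, we get
$$(2L-1)H(X|W_k)\ge H(F_2|W_k,Z_{k,2})+2\sum_{j\ne k}H(F_2|W_k,Z_{j,2}).$$

For a position $b$, let $Y=\sum_k(\xi_{k,1}+\xi_{k,2})\in[0:U]$. A position of $F_1$ contributes $\mathbb EY/U$ to the resulting lower bound on $H(X)$. By independence of the rows, a position of $F_2$ contributes
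$$\frac1{L(2L-1)}\sum_k\Big[\mathbb E\xi_{k,1}\xi_{k,2}+2\sum_{j\ne k}x_k(b)x_j(b)\Big]=\frac{\mathbb E[Y(Y-1)]}{U(U-1)}.$$
Averaging over the two orders of the files shows that $H(X)/B$ is at least the average of $\mathbb E\,r(Y)$ over the positions. Since $\mathbb EY=Ux(b)$, convexity and Lemma 2 give $R\ge R_A(x)$.

*Theorem 1.* By Proposition 1 and Lemma 3, the inequalities follow once we show $G\le2R_B$. As $G$ is convex, it suffices to check this at the corners of $R_B$. It is clear at $x=0$ and at $x=\theta_0=1$. For $1\le t\le N-1$,
$$G(\theta_t)\le\frac{\theta_t}{1-\theta_t}=\frac{N-1}t\le\frac{2N(N-1)}{(t+1)(N-1+t)}=2R_B(\theta_t),$$
because $2Nt-(t+1)(N-1+t)=(t-1)(N-1-t)\ge0$.

For sharpness, take $N$ even and $x=\frac1{2L}$. By Theorem 3, both optimal loads equal $\frac1{2L}$. By (1), $R_A=r(N/2)=\frac{N/2}{U-N/2+1}$. Hence
$$\frac{R_A}{R^\star_{\rm u,c}}=\frac{R_A}{R^\star_{\rm u,p}}=\frac{LN}{LN-N/2+1}\longrightarrow\frac{2K-2}{2K-3}\qquad(N\to\infty). \tag{5}$$
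For $K=2$ the limit is 2.

*Theorem 2.* The lower bound is (5). Theorem 1 and Lemma 1 give $\Gamma_K\le2$. Lemmas 3 and 5 give $\Gamma_K\le\frac{L+2}L=\frac{K+1}{K-1}$. Lemma 6, together with (5), gives the asymptotic formula. ∎

## Appendix B. Proof of Lemma 5

Fix $b\in\mathcal F_n$. Write $z=x(b)$, $x_k=x_k(b)$ and $V_d=L\xi_d$. We may assume $z>0$. We first show that
$$\mathbb E\frac{V_n}{V_d+2}\le\frac L{L+2}\qquad(d\ne n). \tag{6}$$

Put $\varphi=1/(V_d+2)$ and $h=\mathbb E\varphi$. Given the other rows, $\varphi$ is a decreasing affine function of $\xi_{k,d}$. The variables $\xi_{k,n}$ and $\xi_{k,d}$ have the same variance, so $\mathrm{Cov}(\xi_{k,n}+\xi_{k,d},\,\xi_{k,d})\ge0$. Therefore
$$\mathbb E[(\xi_{k,n}+\xi_{k,d}-2x_k)\varphi]\le0.$$
Summing over $k\in\mathcal K_b$ and using $\mathbb E[V_d\varphi]=1-2h$ gives
$$\mathbb E[V_n\varphi]\le2(Lz+1)h-1.$$
By independence of the rows and the AM–GM inequality,
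$$h=\int_0^1(1-u)\prod_{k\in\mathcal K_b}(1-ux_k)\,du\le\int_0^1\Big(1-u\frac{Lz+1}{L+1}\Big)^{L+1}du\le\frac{L+1}{(L+2)(Lz+1)}.$$
These two bounds prove (6).

Let $Q$ be the probability measure with density $\xi_n/z$, and put $\zeta_d=(V_d+2)/(L+2)$. Then (6) says that $\mathbb E_Q[1/\zeta_d]\le1/z$. For $v\in[0,1]$, the map $s\mapsto s/((1-v)s+v)$ is concave and nondecreasing on $s>0$. Hence
$$\mathbb E_Q\frac1{1-v+v\zeta_d}\le\frac1{1-v+vz}.$$
By Jensen's inequality, $\mathbb E_Q\log(1-v+v\zeta_d)\ge\log(1-v+vz)$. A second application gives
$$\mathbb E_Q\prod_{d\ne n}(1-v+v\zeta_d)\ge(1-v+vz)^{N-1}.$$

Finally, restrict the integral in (4) to $u\le c:=L/(L+2)$ and substitute $u=cv$. Since $1-u+u\xi_d=1-v+v\zeta_d$,
$$\rho(b)\ge cNz\int_0^1(1-v+vz)^{N-1}dv=c\,G(z).\qquad∎$$

## Appendix C. Proof of Lemma 6

Keep the notation of Appendix B and put $\nu=1-z$. The cases $z=0$ and $z=1$ are trivial. All estimates below are uniform as $L\to\infty$. We prove
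$$\rho(b)\ge G(z)-\sigma(z)-\frac{1+o(1)}{2L}\,G(z). \tag{7}$$
This suffices. Indeed, Lemma 3 then gives $R_A(z)\le\rho(b)+\frac{1+o(1)}{2L}G(z)$, and Lemma 5 gives $G(z)\le(1+2/L)\rho(b)$.

Put $\delta_d=\xi_d-z$, $v_k=x_k(1-x_k)$ and $\bar v=\frac1L\sum_kv_k$. By concavity, $\bar v\le z\nu$. Independence of the rows gives, for all indices,
$$\mathbb E\delta_d^2=\frac{\bar v}L,\qquad|\mathbb E\delta_d\delta_{d'}\delta_{d''}|\le\frac{\bar v}{L^2},\qquad\mathbb E\delta_d^4\le\frac{4\bar v}{L^2}. \tag{8}$$

### Case 1: $\nu\ge L^{-1/20}$

Let $I=\min\{N-1,\lfloor L^{1/10}\rfloor\}$. In (4) we keep only $p_0,\dots,p_I$. The terms of $G(z)$ that correspond to the discarded indices total at most $zL^{1/20}e^{-L^{1/20}}=o(z/L)$.

Expand a product of factors $\xi_d=z+\delta_d$ in the variables $\delta_d$. Group the terms of degree at least four by their first four indices. Each group is a product of four $\delta$'s times a number in $[0,1]$. Thus (8) and Hölder's inequality give, for $i\ge1$,
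$$p_i=z^{i+1}+\frac{z^{i-1}}{L^2}\sum_k\Big[i\alpha_k+\binom i2\beta_k\Big]+O\Big(\frac{i^4z}{L^2}\Big). \tag{9}$$
Here $\alpha_k$ is the average of $\mathrm{Cov}(\xi_{k,n},\xi_{k,d})$ over $d\ne n$. Likewise, $\beta_k$ is the average of $\mathrm{Cov}(\xi_{k,d},\xi_{k,d'})$ over distinct $d,d'\ne n$. For $N=2$, the terms involving $\beta_k$ are absent. The errors in (9) for $i\le I$ total $O(zL^{-3/2})$.

Consider a row with $v_k>0$; the other rows contribute nothing to (9). Write $\alpha_k=-\varepsilon v_k$, so that $|\varepsilon|\le1$. Since $\mathbb E\xi_{k,n}\xi_{k,d}\ge0$, we have $\varepsilon v_k\le x_k^2$, that is,
$$(1+\varepsilon)v_k\le x_k. \tag{10}$$
The mean of the entries $\xi_{k,d}$ with $d\ne n$ has variance $\frac{v_k+(N-2)\beta_k}{N-1}$. By Cauchy–Schwarz, this variance is at least $\varepsilon^2v_k$. Hence
$$\beta_k\ge\varepsilon^2v_k-\frac{v_k}{N-2}. \tag{11}$$

For $2\le i\le N-1$ we have $\binom i2/(N-2)\le\binom{i+1}2/N$. Since $\bar v\le z\nu$, the last term of (11) costs at most $\sigma(z)$ in $\sum_ip_i$, after summing over all rows.

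The remaining cost of row $k$ is
$$\frac{v_k}{L^2}\sum_{i=1}^Iz^{i-1}\Big[i\varepsilon-\binom i2\varepsilon^2\Big]. \tag{12}$$
If $\varepsilon\le0$, this is nonpositive. If $\varepsilon>0$, write the bracket as $(1+\varepsilon+c_i)/2$, where
$$c_i=(\varepsilon i-1)\big(1-\varepsilon(i-1)\big).$$
We have $c_1=-(1-\varepsilon)$. At most one $c_i$ is positive, namely the one with $\varepsilon(i-1)<1<\varepsilon i$. That index satisfies $i\ge2$ and $c_i\le1-\varepsilon$. It follows that $\sum_{i\le I}z^{i-1}c_i\le0$.

By (10), the cost (12) is therefore at most $x_kG(z)/(2zL^2)$. Summing over the rows gives $G(z)/(2L)$. Since $z\le G(z)$, this proves (7).

### Case 2: $\nu<L^{-1/20}$

Now $z=1-o(1)$. For $0\le u\le1-L^{-2}$, write
$$1-u+u\xi_d=(1-u\nu)(1+t_d),\qquad t_d=\frac{u\delta_d}{1-u\nu}.$$
Since $1+t_d\ge L^{-2}$,
$$\log(1+t_d)\ge t_d-t_d^2/2-O(|t_d|^3\log L).$$

Two Bernoulli variables with mean $x_k$ have covariance at least $-\min\{x_k,1-x_k\}^2\ge-(1-x_k)/2$. Together with (8) and $\xi_n\le1$, this gives
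$$\mathbb E_Q\delta_d\ge-\frac\nu{2Lz},\qquad\mathbb E_Q\delta_d^2\le\frac\nu L,\qquad\mathbb E_Q|\delta_d|^3\le\frac{2\nu}{L^{3/2}} .$$
Therefore
$$\mathbb E_Q\log(1+t_d)\ge-(1+o(1))\frac{\nu(u+u^2)}{2L}.$$

Let $J_s=N\int_0^1u^s(1-u\nu)^{N-1}du$, so that $zJ_0=G(z)$. Apply Jensen's inequality and $e^{-a}\ge1-a$ in (4). As $(1-u\nu)^{N-1}$ decreases in $u$, the omitted interval carries at most a fraction $L^{-2}$ of $J_0$. We obtain
$$\rho(b)\ge(1-L^{-2})G(z)-(1+o(1))\frac{zN\nu(J_1+J_2)}{2L}. \tag{13}$$

Integration by parts gives $N\nu J_2\le N\nu J_1\le J_0$. Expanding $(1-u+uz)^{N-1}$ gives
$$J_2=\sum_{i=0}^{N-1}\frac{(i+1)(i+2)}{(N+1)(N+2)}\,z^i .$$
Since $(i+1)(i+2)/2\le\binom{i+1}2+N$, it follows that
$$\frac{zN\nu J_2}{2L}\le\sigma(z)+O\Big(\frac{\nu J_0}L\Big)=\sigma(z)+o\Big(\frac{G(z)}L\Big).$$
Substituting these bounds in (13) proves (7). ∎

## Appendix D. Proof of Theorem 4

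For fixed $j$,
$$\frac{r(U-j)}N=\frac1N\sum_{i=1}^N\binom{U-i}j\Big/\binom Uj\longrightarrow g(j).$$
Hence $R_A/N\to g(\Delta)$.

For the converse, fix $b\in\mathcal F_n$ and put $\Delta_b=U(1-x(b))$. By Lemma 2, the average of $\Delta_b$ is at most $\Delta+o(1)$ as $B\to\infty$. Let $T$ be the number of pairs $(k,d)\in\mathcal K_b\times[N]$ with $\xi_{k,d}=0$. Then $\mathbb ET=\Delta_b$.

Consider the event that one of these pairs has $d=n$, or that two of them share the same $d$. By independence of the rows, its probability is at most $(\Delta_b+\Delta_b^2)/N$. Outside this event, the random variable inside the expectation in (4) equals $(1-u/L)^T$. Since $g$ is convex and at most 1,
$$\frac{\rho(b)}N\ge g(\Delta_b)-\frac{\Delta_b+\Delta_b^2}N.$$

We use this bound when $\Delta_b\le N^{1/3}$. Otherwise we use $\rho(b)\ge0$ and $g(\Delta_b)\le L/\Delta_b$. In both cases,
$$\rho(b)/N\ge g(\Delta_b)-O(LN^{-1/3}).$$
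Proposition 2 and Jensen's inequality complete the proof. ∎
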